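\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\hook}{\mathbin{\lrcorner}}

\begin{document}

\title{Laplace solitons with many ends and unbounded torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complete steady gradient Ricci soliton has a complete soliton vector field, has bounded scalar curvature, and has at most two ends. This article shows that all three statements fail for the Laplacian flow of closed $\G_2$-structures. We construct a complete steady gradient Laplace soliton whose vector field is incomplete, and others whose scalar curvature and potential exceed any prescribed rate of growth. We also show that every non-empty compact totally disconnected metrisable space is the space of ends of a complete steady gradient Laplace soliton.

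The solitons are built from positive harmonic functions on domains in $\R^3$. We determine exactly which harmonic functions give complete metrics, and exactly which give bounded torsion.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A closed $\G_2$-structure on a 7-manifold $M$ is a closed 3-form $\varphi$ modelled at each point on the 3-form that defines the group $\G_2$. It determines a metric $g_\varphi$. The failure of $\varphi$ to be parallel is measured by a 2-form $\tau$, the torsion, and $\Scal(g_\varphi)=-\frac12|\tau|^2$. Bryant \cite{Bry} proposed the \emph{Laplacian flow}
\begin{equation}\label{eq:flow}
\tfrac{d}{dt}\varphi=\Delta_\varphi\varphi
\end{equation}
as a way of removing the torsion and so producing metrics with holonomy in $\G_2$. The expected models for the singularities of \eqref{eq:flow} are its self-similar solutions.

\begin{definition}
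A \emph{Laplace soliton} is a closed $\G_2$-structure $\varphi$ together with a constant $\lambda$ and a vector field $V$ such that
\begin{equation}\label{eq:soliton}
\Delta_\varphi\varphi=\lambda\varphi+\mathcal L_V\varphi .
\end{equation}
It is \emph{steady} if $\lambda=0$, \emph{gradient} if $V=\grad f$ for a function $f$ (the \emph{potential}), and \emph{complete} if $g_\varphi$ is complete.
\end{definition}

Compact steady solitons are torsion-free \cite{Lin}, so the interesting ones are non-compact. For the Ricci flow, the study of complete steady gradient solitons starts from three theorems, none of which requires a curvature hypothesis.
\begin{itemize}
\item The soliton vector field is complete (Zhang \cite{Zhang}). Hence the soliton really does generate a solution of the flow for all time.
\item The scalar curvature and $|\grad f|$ are bounded. This follows from Hamilton's identity $\Scal+|\grad f|^2=\mathrm{const}$ \cite{Ham} and the inequality $\Scal\ge0$ \cite{Chen,Zhang}.
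\item There is only one end, unless the soliton splits off a line and has two (Munteanu--Wang \cite{MW}).
\end{itemize}
In this article we decide whether the Laplacian flow has such theorems. Must the vector field of a complete gradient Laplace soliton be complete? In the steady case, must the torsion be bounded, or at least obey some growth estimate? Is there any restriction on the ends?

To our knowledge these questions were open. The Ricci flow proofs do not carry over, since the scalar curvature has the opposite sign and Hamilton's identity is not available. Haskins--Khan--Payne \cite{HKP} found an approximate substitute for that identity on asymptotically conical shrinkers, and Li--Ma--Zheng \cite{LMZ} have developed a compactness and regularity theory for complete gradient solitons.

Complete steady gradient examples with non-zero torsion have been given by Ball \cite{Ball}, Haskins--Nordstr\"om \cite{HN} and Fino--Raffero \cite{FR}. These are homogeneous or come from ordinary differential equations, and they have at most two ends. Ball's examples are the closest to ours. They show that a soliton with two ends need not split.

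\subsection{Results and methods}

All three questions have negative answers. The examples come from a single construction, given in \S\ref{sect:ansatz}. Let $X$ be a hyperk\"ahler 4-manifold with K\"ahler forms $\omega_1,\omega_2,\omega_3$, and let $h$ be a positive harmonic function on a domain $\Omega\subset\R^3$. Then
\begin{equation}\label{eq:ansatz}
\varphi_h=h^3\,dx_1\wedge dx_2\wedge dx_3+\sum_{i=1}^3dx_i\wedge\omega_i
\end{equation}
is a steady gradient Laplace soliton on $\Omega\times X$, with potential $-\log h$. The equation on $h$ is linear, so solitons of this type can be superposed.

\subsubsection{Completeness}

In \S\ref{sect:complete} we classify the complete solitons of the form \eqref{eq:ansatz}. The following is Theorem \ref{thm:complete}.

\begin{thm*}
Suppose that $X$ is complete and that $K=\R^3\setminus\Omega$ is non-empty. Then $\varphi_h$ is complete if and only if $h$ is a non-negative constant plus the Newtonian potential of a measure on $K$ whose logarithmic potential is infinite at every point of $K$.
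\end{thm*}

Proposition \ref{prop:sup} then expresses the supremum of the torsion in terms of the atoms of the measure. In \S\ref{sect:examples} we choose the measure in three different ways.

\subsubsection{The soliton vector field}

The first choice disproves the analogue of Zhang's theorem. The details are in Theorem \ref{thm:incomplete}.

\begin{thm*}
There is a complete steady gradient Laplace soliton whose vector field is incomplete. The solution of the Laplacian flow that it generates exists for all $t\ge0$, but its metric is incomplete for every $t>0$.
\end{thm*}

\subsubsection{Growth}

The second choice, made in Theorem \ref{thm:growth}, rules out any universal growth estimate for the torsion or the potential.

\begin{thm*}
Let $F:[0,\infty)\to[0,\infty)$ be increasing. There is a complete steady gradient Laplace soliton, with a base point $o$ and a divergent sequence of points $q_k$, such that
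\[
\Scal(q_k)\le-F(d(o,q_k)),\qquad f(q_k)\le-F(d(o,q_k)).
\]
\end{thm*}

\subsubsection{Ends}

The space of ends of a connected manifold is compact, metrisable and totally disconnected. The third choice shows that being a soliton imposes no further condition. The following combines Theorems \ref{thm:ends} and \ref{thm:bounded}.

\begin{thm*}
Every non-empty compact metrisable totally disconnected space is the space of ends of a simply connected complete steady gradient Laplace soliton. There are also complete steady gradient Laplace solitons with bounded curvature and any finite number of ends, and an infinite-dimensional family with bounded curvature and infinitely many ends.
\end{thm*}

All of our solitons are steady. We do not settle the corresponding questions for shrinking or expanding gradient solitons.

\section{Preliminaries}\label{sect:prelim}

\subsection{Closed $\G_2$-structures}

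We follow the conventions of \cite{Bry}. A coframe $e^1,\dots,e^7$ is \emph{adapted} to a $\G_2$-structure $\varphi$ if
\[
\varphi=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}.
\]
An adapted coframe is orthonormal for $g_\varphi$, and in such a coframe
\[
{*}\varphi=e^{4567}+e^{2367}+e^{2345}+e^{1357}-e^{1346}-e^{1256}-e^{1247}.
\]
Wedge product with $\varphi$ is an isomorphism from 2-forms to 5-forms. When $\varphi$ is closed, its torsion is the unique 2-form $\tau$ with $d{*}\varphi=\tau\wedge\varphi$. It is shown in \cite{Bry} that
\begin{equation}\label{eq:bryant}
\Delta_\varphi\varphi=d\tau,\qquad \Scal(g_\varphi)=-\tfrac12|\tau|^2,
\end{equation}
where the norm is such that $|e^{12}|=1$. By Cartan's formula, the steady soliton equation is therefore
\begin{equation}\label{eq:steady}
d\left(\tau-V\hook\varphi\right)=0 .
\end{equation}
If \eqref{eq:steady} holds and the flow $\Phi_t$ of $V$ is defined on all of $M$ for $t\geq 0$, then $\Phi_t^*\varphi$ solves \eqref{eq:flow}.

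\subsection{Potentials}\label{ssect:pot}

We call a non-negative Radon measure $\mu$ on $\R^3$ \emph{admissible} if $\int(1+|y|)^{-1}d\mu(y)<\infty$. Its \emph{Newtonian potential} and its (truncated) \emph{logarithmic potential} are
\begin{align*}
U^\mu(x)&=\int\frac{d\mu(y)}{|x-y|},\\
L^\mu(x)&=\int\log^+\frac1{|x-y|}\,d\mu(y)=\int_0^1\mu(B(x,r))\,\frac{dr}{r}.
\end{align*}
The function $U^\mu$ is lower semicontinuous, is harmonic off the support of $\mu$, and is infinite wherever $L^\mu$ is. By Newton's theorem, its mean over the sphere of radius $s$ about $p$ is
\begin{equation}\label{eq:newton}
\frac1{4\pi}\int_{S^2}U^\mu(p+s\theta)\,d\theta=\int\frac{d\mu(y)}{\max(s,|y-p|)} .
\end{equation}

A closed set $K\subset\R^3$ has \emph{zero Newtonian capacity} if each compact subset of $K$ admits compactly supported Lipschitz functions, equal to 1 near that subset, with arbitrarily small Dirichlet integral. We use one classical result about such sets. It combines the removability of polar sets with the Riesz decomposition theorem; see \cite[Chapters 4 and 5]{AG}.

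\begin{thm}\label{thm:riesz}
Let $K\subset\R^3$ be closed with zero Newtonian capacity. Every positive harmonic function on $\R^3\setminus K$ has the form $c+U^\mu$, where $c\ge0$ is constant and $\mu$ is an admissible measure supported in $K$.
\end{thm}

\section{Solitons from harmonic functions}\label{sect:ansatz}

\subsection{The ansatz}

Let $(X,g_X)$ be a connected hyperk\"ahler 4-manifold. We choose its three closed 2-forms so that, in suitable local orthonormal coframes $\eta^4,\dots,\eta^7$,
\[
\omega_1=\eta^{45}+\eta^{67},\qquad\omega_2=\eta^{46}-\eta^{57},\qquad\omega_3=-\eta^{47}-\eta^{56}.
\]
In particular $\omega_i\wedge\omega_j=2\delta_{ij}\vol_X$.

Let $\Omega\subset\R^3$ be a connected open set with Euclidean metric $g_0$, and write
\[
\vol_0=dx_1\wedge dx_2\wedge dx_3,\qquad\sigma_i=\partial_{x_i}\hook\vol_0 .
\]
The symbols $\nabla$ and $\Delta_0=\sum\partial_{x_i}^2$ always denote the Euclidean operators, $|\nabla h|$ is the Euclidean norm, and $h_i=\partial h/\partial x_i$.

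For any smooth positive function $h$ on $\Omega$, the 3-form $\varphi_h$ of \eqref{eq:ansatz} on $M=\Omega\times X$ is closed. It is a $\G_2$-structure, with adapted coframe
\begin{equation}\label{eq:coframe}
e^i=h\,dx_i\quad(i=1,2,3),\qquad e^a=h^{-1/2}\eta^a\quad(a=4,\dots,7).
\end{equation}
Consequently
\begin{equation}\label{eq:metric}
g_{\varphi_h}=h^2g_0+h^{-1}g_X,\qquad {*}\varphi_h=h^{-2}\vol_X+h\sum_i\sigma_i\wedge\omega_i .
\end{equation}
Closed $\G_2$-structures of this general shape, fibred by coassociative submanifolds, appear in the work of Baraglia \cite{Bar} and Donaldson \cite{Don}.

\begin{thm}\label{thm:soliton}
Let $f=-\log h$ and let $V$ be its gradient with respect to $g_{\varphi_h}$. Then
\[
\Delta_{\varphi_h}\varphi_h-\mathcal L_V\varphi_h=3\,(\Delta_0h)\,\vol_0 .
\]
Thus $(\varphi_h,V)$ is a steady gradient Laplace soliton if and only if $h$ is harmonic. Moreover,
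\begin{equation}\label{eq:scal}
V=-h^{-3}\nabla h,\qquad|V|=\frac{|\nabla h|}{h^2},\qquad\Scal(g_{\varphi_h})=-3|V|^2 .
\end{equation}
\end{thm}

\begin{proof}
Differentiating \eqref{eq:metric} gives
\[
d{*}\varphi_h=-2h^{-3}dh\wedge\vol_X+\sum_ih_i\,\vol_0\wedge\omega_i .
\]
We also have
\[
\sigma_i\wedge\varphi_h=\vol_0\wedge\omega_i,\qquad
\omega_i\wedge\varphi_h=h^3\vol_0\wedge\omega_i+2\,dx_i\wedge\vol_X .
\]
Comparing these, the torsion is
\begin{equation}\label{eq:tau}
\tau=\sum_ih_i\left(2\sigma_i-h^{-3}\omega_i\right).
\end{equation}
The first two formulas in \eqref{eq:scal} follow from \eqref{eq:metric}, and they give
\[
V\hook\varphi_h=-\sum_ih_i\left(\sigma_i+h^{-3}\omega_i\right).
\]
Hence $\tau-V\hook\varphi_h=3\sum_ih_i\sigma_i$, and the exterior derivative of this form is $3(\Delta_0h)\vol_0$.

Finally, the forms $\sigma_i$ and $\omega_i$ are mutually orthogonal, with $|\sigma_i|^2=h^{-4}$ and $|\omega_i|^2=2h^2$. So \eqref{eq:tau} gives $|\tau|^2=6h^{-4}|\nabla h|^2$, and the formula for the scalar curvature follows from \eqref{eq:bryant}.
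\end{proof}

\subsection{A single pole}

\begin{example}\label{eg:pole}
Take $h=1+m/r$ on $\R^3\setminus\{0\}$, where $r=|x|$ and $m>0$. The metric is
\[
\frac{(r+m)^2}{r^2}\,dr^2+(r+m)^2g_{S^2}+\frac{r}{r+m}\,g_X .
\]
As $r\to\infty$ it approaches the product $\R^3\times X$. As $r\to0$ the 2-spheres tend to radius $m$, while the fibres $X$ shrink exponentially in the arc length. For hyperk\"ahler $X$, this recovers the first family of solitons in \cite[\S6.1]{Ball}, where the radial coordinate is arc length.
\end{example}

More generally, suppose that $h=m/|x-p|+h'$ near a point $p$, with $h'$ smooth. Then \eqref{eq:scal} gives
\begin{equation}\label{eq:polelimit}
|V|\to\frac1m\quad\text{and}\quad\Scal\to-\frac3{m^2}\qquad\text{as }x\to p .
\end{equation}

\begin{remark}
For harmonic $h$, the base metric $h^2g_0$ is the spatial part of a Majumdar--Papapetrou spacetime, in which the poles of $h$ are extremal black holes \cite{HH}.
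\end{remark}

\section{Completeness}\label{sect:complete}

From now on $X$ is complete, $h$ is positive and harmonic, and $K=\R^3\setminus\Omega$ is non-empty. The projection $M\to\Omega$ is a Riemannian submersion onto $(\Omega,h^2g_0)$, and $h^{\pm1}$ is bounded on compact subsets of $\Omega$. It follows that $g_{\varphi_h}$ is complete if and only if $h^2g_0$ is.

\subsection{The classification}

The scalar curvature of $h^2g_0$ is $2h^{-4}|\nabla h|^2\ge0$. Our first lemma is therefore an instance of a phenomenon discovered by Schoen and Yau \cite{SY}: the complement of a domain carrying such a complete metric is small. We give a direct proof.

\begin{lem}\label{lem:polar}
If $h^2g_0$ is complete, then $K$ has Lebesgue measure zero and zero Newtonian capacity.
\end{lem}

\begin{proof}
All integrals are Euclidean. Let $\varrho$ be the $h^2g_0$-distance from a point of $\Omega$, and set
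\[
\zeta_R=\min\left(1,(2-\varrho/R)_+\right).
\]
By completeness $\zeta_R$ has compact support in $\Omega$. It is Lipschitz, with $|\nabla\zeta_R|\le h/R$.

Fix $\chi\in C_c^\infty(\R^3)$ and $A>0$, and put $\xi=\chi\zeta_R$. Testing the equation $\Delta_0h=0$ against $\xi^2(1/h-1/A)_+$ gives
\[
\int_{\{h<A\}}\xi^2|\nabla\log h|^2\le2\int_{\{h<A\}}|\xi|\,|\nabla\xi|\,|\nabla\log h| .
\]
By Cauchy--Schwarz, the left-hand side is at most $4\int_{\{h<A\}}|\nabla\xi|^2$. On $\{h<A\}$ we have $|\nabla\xi|\le|\nabla\chi|+|\chi|A/R$. Letting first $R$ and then $A$ tend to infinity, we obtain
\begin{equation}\label{eq:cacc}
\int_\Omega\chi^2|\nabla\log h|^2\le4\int_{\R^3}|\nabla\chi|^2 .
\end{equation}

Now consider $w=\chi\zeta_R(1-h/A)_+$, a Lipschitz function with compact support in $\Omega$, extended by zero to $\R^3$. Its gradient is
\[
\nabla w=\zeta_R\left(1-\tfrac hA\right)_+\nabla\chi+\chi\left(1-\tfrac hA\right)_+\nabla\zeta_R-\chi\zeta_R\,\tfrac hA\,1_{\{h<A\}}\nabla\log h .
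\]
Again let $R\to\infty$ and then $A\to\infty$. The second term is bounded by $|\chi|A/R$. The third tends to zero in $L^2$, by \eqref{eq:cacc} and dominated convergence. So $w\to1_\Omega\chi$ and $\nabla w\to1_\Omega\nabla\chi$ in $L^2(\R^3)$.

Since $\chi$ was arbitrary, the distributional gradient of $1_\Omega$ vanishes, so $K$ has measure zero. It follows that $\chi-w\to0$ in $W^{1,2}(\R^3)$. If $\chi$ equals 1 near a given compact subset of $K$, then so does $\chi-w$. Thus $K$ has zero capacity.
\end{proof}

\begin{thm}\label{thm:complete}
The soliton $\varphi_h$ is complete if and only if $h=c+U^\mu$, where $c\ge0$ and $\mu$ is an admissible measure supported in $K$ satisfying
\begin{equation}\label{eq:wiener}
L^\mu(p)=+\infty\qquad\text{for every }p\in K .
\end{equation}
\end{thm}

\begin{proof}
Suppose that $h$ has this form. Since $\mu\neq0$, there is a constant $a>0$ with
\begin{equation}\label{eq:lower}
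h(x)\ge\frac a{1+|x|}.
\end{equation}
Assume that some path in $\Omega$ leaves every compact subset of $\Omega$ and has finite $h^2g_0$-length. By \eqref{eq:lower} the path is bounded in $\R^3$ and has finite Euclidean length. It therefore converges to a point $p\in K$. If $|x-p|=r$, then every point of $B(p,r)$ lies within $2r$ of $x$, and so
\[
h(x)\ge\frac{\mu(B(p,r))}{2r}.
\]
Hence the length of the path is at least $\frac12\int_0^{r_0}\mu(B(p,r))\,dr/r$ for some $r_0>0$. This integral is infinite by \eqref{eq:wiener}, a contradiction. So $h^2g_0$ is complete.

Conversely, suppose that $h^2g_0$ is complete. By Lemma \ref{lem:polar} and Theorem \ref{thm:riesz}, we have $h=c+U^\mu$ with $\mu$ admissible and supported in $K$. Assume that $L^\mu(p)<\infty$ for some $p\in K$. Integrating \eqref{eq:newton} over $0<s<1$ gives
\[
\frac1{4\pi}\int_{S^2}\int_0^1U^\mu(p+s\theta)\,ds\,d\theta=L^\mu(p)+\int\frac{d\mu(y)}{\max(1,|y-p|)}<\infty .
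\]
Since $K$ has measure zero, we can choose $\theta$ so that the inner integral is finite and the segment $\{p+s\theta:0<s<1\}$ meets $\Omega$. Start at a point of this segment lying in $\Omega$, and move towards $p$ until first reaching $K$. This path leaves every compact subset of $\Omega$ and has finite length, a contradiction.
\end{proof}

Theorem \ref{thm:complete} also tells us which domains can occur.

\begin{definition}
A closed set $K\subset\R^3$ is \emph{logarithmically polar} if, for each compact $K'\subset K$, there is a finite measure $\nu$ on $\R^3$ with $L^\nu=+\infty$ on $K'$.
\end{definition}

Sets on which a potential is infinite were studied by Evans \cite{Evans}, and in classical language this is the condition that $K$ have zero logarithmic capacity. We need only the definition.

\begin{cor}\label{cor:domains}
The manifold $\Omega\times X$ carries a complete soliton of the form $\varphi_h$ if and only if $K$ is logarithmically polar.
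\end{cor}

\begin{proof}
If $\mu$ satisfies \eqref{eq:wiener}, then its restrictions to large balls show that $K$ is logarithmically polar.

Conversely, exhaust $K$ by non-empty compact sets $K_n$, and choose probability measures $\nu_n$ with $L^{\nu_n}=+\infty$ on $K_n$. Let $\pi_n:\R^3\to K_n$ be a Borel nearest-point map. For $p\in K_n$ we have $|\pi_n(y)-p|\le2|y-p|$. So the logarithmic potential of $(\pi_n)_*\nu_n$ is also infinite on $K_n$. The measure $\mu=\sum2^{-n}(\pi_n)_*\nu_n$ is finite, is supported in $K$, and satisfies \eqref{eq:wiener}.
\end{proof}

\subsection{The torsion and the flow}

In this subsection $\varphi_h$ is complete and $h=c+U^\mu$ is as in Theorem \ref{thm:complete}. Write $\delta(x)$ for the Euclidean distance from $x$ to $K$. Differentiating under the integral sign gives
\begin{equation}\label{eq:derivs}
|\nabla h|\le h/\delta,\qquad|\nabla^jh|\le C_j\,h/\delta^j .
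\end{equation}

\begin{prop}\label{prop:sup}
Let $m=\inf_{p\in K}\mu(\{p\})$. Then $\sup_M|V|=1/m$, and in particular the torsion is bounded if and only if $m>0$. If $m>0$ and $X$ is flat, then the curvature of $g_{\varphi_h}$ and all of its covariant derivatives are bounded.
\end{prop}

\begin{proof}
Suppose that $m>0$. Considering a nearest point of $K$ shows that $h\delta\ge m$. So \eqref{eq:scal} and \eqref{eq:derivs} give $|V|\le1/m$.

Conversely, suppose that $|V|\le b$, that is, $|\nabla(1/h)|\le b$. By \eqref{eq:wiener} and lower semicontinuity, $h$ tends to infinity at each point of $K$. Integrating along the segment from $x$ to a nearest point of $K$ gives $1/h(x)\le b\,\delta(x)$. Thus, for every $p\in K$, we have $c+U^\mu(x)\ge1/(b|x-p|)$ on all of $\R^3$. Average this over the sphere of radius $s$ about $p$ using \eqref{eq:newton}, and multiply by $s$:
\[
cs+\int\min\left(1,\frac s{|y-p|}\right)d\mu(y)\ge\frac1b .
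\]
Letting $s\to0$ gives $\mu(\{p\})\ge1/b$. This proves the first statement.

If $X$ is flat, we may take the forms $\eta^a$ in \eqref{eq:coframe} to be closed. The structure functions of that coframe are then constant multiples of the functions $h^{-2}h_i$, and the dual frame acts on functions of $x$ through the operators $h^{-1}\partial_{x_i}$. So the components of the curvature and of its covariant derivatives are universal polynomials in the components of the tensors $h^{-j-1}\nabla^jh$, for $j\ge1$. By \eqref{eq:derivs}, these tensors are bounded by $C_j/m^j$.
\end{proof}

\begin{prop}\label{prop:forward}
The flow $\Phi_t$ of $V$ is defined on all of $M$ for every $t\ge0$.
\end{prop}

\begin{proof}
Fix an integral curve of $V$, let $x(t)$ be its projection to $\Omega$, and let $\ell(t)$ be its length on $[0,t]$. Inequality \eqref{eq:lower} gives both
\[
\ell(t)\ge a\log\frac{1+|x(t)|}{1+|x(0)|}\qquad\text{and}\qquad f(x(t))\le\log\frac{1+|x(t)|}a .
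\]
So $f(x(t))-f(x(0))\le C+\ell(t)/a$ for a constant $C$. Since $df/dt=|V|^2$ along the curve, Cauchy--Schwarz gives
\[
\ell(t)^2\le t\int_0^t|V|^2\le t\left(C+\ell(t)/a\right).
\]
Thus $\ell$ stays bounded on bounded time intervals. As the metric is complete, the curve exists for all $t\geq 0$.
\end{proof}

\section{Examples}\label{sect:examples}

Throughout this section $X$ is compact, so it is a flat torus or a K3 surface. We write $\epsilon_1,\epsilon_2,\epsilon_3$ for the standard basis of $\R^3$.

\subsection{An incomplete soliton vector field}

We place poles along a sequence converging to the origin. Their masses are large enough to put the origin at infinite distance, but small enough that the flow of $-V$ reaches it in finite time.

\begin{thm}\label{thm:incomplete}
Let $K=\{0\}\cup\{e^{-k}\epsilon_1:k\ge1\}$ and
\[
h(x)=1+\sum_{k\ge1}\frac{k^{-2}}{|x-e^{-k}\epsilon_1|}.
\]
Then $\varphi_h$ is a complete steady gradient Laplace soliton, and for each $t>0$ there is an integral curve of $-V$ that does not exist up to time $t$. The family $\Phi_t^*\varphi_h$, $t\ge0$, solves the Laplacian flow, and its metric is incomplete for every $t>0$.
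\end{thm}

\begin{proof}
The measure $\mu$ has an atom at each point of $K$ other than the origin, and $L^\mu(0)=\sum k\cdot k^{-2}=\infty$. So the soliton is complete by Theorem \ref{thm:complete}.

By rotational symmetry, $V$ is tangent to the ray $\{-s\epsilon_1:s>0\}$. Along this ray,
\[
h=1+\sum_k\frac{k^{-2}}{s+e^{-k}},\qquad-\frac{dh}{ds}=\sum_k\frac{k^{-2}}{(s+e^{-k})^2}.
\]
Put $u=\log(1/s)$ and assume that $u\ge2$. The terms with $e^{-k}\le s$ are those with $k\ge u$, and
\[
\frac1{2u}\le\sum_{k\ge u}k^{-2}\le\frac2u,\qquad\sum_{k<u}e^kk^{-2}\le\frac{C_0\,e^u}{u^2}
\]
for an absolute constant $C_0$. It follows that, for another absolute constant $C$,
\[
h\le\frac C{su},\qquad-\frac{dh}{ds}\ge\frac1{8s^2u}.
\]
Along an integral curve of $-V=h^{-3}\nabla h$ lying over the ray, we therefore have
\[
\frac{du}{dt}=-\frac1{s\,h^3}\frac{dh}{ds}\ge\frac{u^2}{8C^3}.
\]
The curve starting at $u=u_0$ thus ceases to exist by time $8C^3/u_0$, and $u_0$ may be taken as large as we like.

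By Proposition \ref{prop:forward}, $\Phi_t$ is defined on $M$ for $t\ge0$, so $\Phi_t^*\varphi_h$ solves \eqref{eq:flow}. For $t>0$, the map $\Phi_t$ is a diffeomorphism onto the open set of points whose backward trajectory exists for time $t$. We have just shown that this is a proper subset of the connected manifold $M$. Hence the pulled-back metric is incomplete.
\end{proof}

\subsection{Arbitrarily fast growth}

By \eqref{eq:polelimit}, a pole of small mass has large torsion. The next proof shows that this torsion is already attained within a bounded distance of the rest of the manifold.

\begin{thm}\label{thm:growth}
Let $F:[0,\infty)\to[0,\infty)$ be increasing. There is a complete steady gradient Laplace soliton, with a base point $o$ and a divergent sequence $q_k$, such that $|V|$, $-f$ and $-\Scal$ are all at least $F(d(o,q_k))$ at $q_k$.
\end{thm}

\begin{proof}
For $k\ge1$, choose $0<m_k\le2^{-k}$ with $1/(8m_k)\ge1+F(3k+3)$. Let
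\[
p_k=k\epsilon_1,\qquad h(x)=1+\sum_k\frac{m_k}{|x-p_k|}.
\]
The soliton is complete by Theorem \ref{thm:complete}.

Since $\sum m_k\le1$, we have $h\le3$ on the line $\frac12\epsilon_2+\R\epsilon_1$. For the same reason, the function $h'=h-m_k/|x-p_k|$ satisfies $h'\le3$ and $|\nabla h'|\le4$ on $B(p_k,\frac12)$.

Fix a point of $X$, and work in the corresponding copy of $\Omega$ in $M$. Set
\[
o=\tfrac12\epsilon_2,\qquad r_k=m_ke^{-1/m_k},\qquad q_k=p_k+r_k\epsilon_2 .
\]
The sequence $q_k$ leaves every compact set. Join $o$ to $q_k$ by following the line to $p_k+\frac12\epsilon_2$ and then moving radially towards $p_k$. This gives
\[
d(o,q_k)\le3k+\tfrac32+m_k\log\frac1{r_k}=3k+\tfrac52+m_k\log\frac1{m_k}\le3k+3 .
\]

At $q_k$ we have $h\ge m_k/r_k=e^{1/m_k}$, so $-f\ge1/m_k$. Also $m_k/r_k\ge3$ and $m_k/r_k^2\ge8$, so
\[
|V|=\frac{|\nabla h|}{h^2}\ge\frac{m_k/r_k^2-4}{(m_k/r_k+3)^2}\ge\frac1{8m_k}.
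\]
In particular $|V|\ge1$ at $q_k$, and so $-\Scal=3|V|^2\ge|V|$ there. The result now follows from the choice of $m_k$.
\end{proof}

\subsection{Prescribed ends}

\begin{thm}\label{thm:ends}
Let $E$ be a non-empty compact metrisable totally disconnected space. There is a simply connected complete steady gradient Laplace soliton whose space of ends is homeomorphic to $E$. If $E$ has more than one point, the soliton can be chosen to have non-zero torsion.
\end{thm}

\begin{proof}
Let $X$ be a K3 surface. If $E$ is a point, take the torsion-free product $\R^3\times X$. Assume from now on that $E$ has at least two points.

Put $r_j=\exp(-4^j)$, and consider the Cantor set
\[
Z=\Big\{\sum_{j\ge1}b_jr_j\,\epsilon_1:b_j\in\{0,1\}\Big\}.
\]
Let $\nu$ be the probability measure on $Z$ for which the digits $b_j$ are independent and uniformly distributed. Two points of $Z$ with the same first $j$ digits are less than $2r_{j+1}$ apart. So for $p\in Z$ and every $j$,
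\[
L^\nu(p)\ge2^{-j}\left(4^{j+1}-\log2\right).
\]
Thus $L^\nu=+\infty$ on $Z$.

The space $E$ embeds in the Cantor set, and the Cantor set is topologically homogeneous. So we may regard $E$ as a closed subset of $Z$ containing $0$. Let $K$ be the image of $E\setminus\{0\}$ under the inversion $x\mapsto x/|x|^2$. Then $K$ is non-empty and closed in $\R^3$. Inversion is Lipschitz away from the origin, so pushing forward $\nu|_{Z\setminus\{0\}}$ shows that $K$ is logarithmically polar.

Inversion identifies $\Omega=\R^3\setminus K$ with $S^3\setminus E$. As $E$ is a compact totally disconnected subset of a line, it can be covered by finitely many arbitrarily small open balls with disjoint closures, each of which meets $E$. Removing these balls from $S^3$ leaves a compact, connected and simply connected set, and such sets exhaust $S^3\setminus E$. Each ball remains connected when $E$ is removed from it. Hence $\Omega$ is connected and simply connected, with space of ends $E$. The same is true of $M=\Omega\times X$.

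By Corollary \ref{cor:domains}, $M$ carries a complete soliton $\varphi_h$. The function $h$ is unbounded, so the torsion is non-zero by \eqref{eq:scal}.
\end{proof}

By Proposition \ref{prop:sup}, these solitons have unbounded torsion whenever $K$ has an accumulation point in $\R^3$. Our last result shows that a curvature bound does not restore finiteness of the ends.

\begin{thm}\label{thm:bounded}
For each $n\ge1$ there is a complete steady gradient Laplace soliton with bounded curvature and exactly $n$ ends. Moreover, there is a 7-manifold with infinitely many ends that carries pairwise non-isometric complete steady gradient Laplace solitons of bounded curvature, one for each strictly increasing sequence $(m_k)_{k\ge1}$ in $[1,2]$.
\end{thm}

\begin{proof}
Let $X$ be a flat torus. For the first statement, take $h=1+\sum_{k=1}^{n-1}|x-p_k|^{-1}$ with distinct points $p_k$. This is flat when $n=1$. For $n>1$, apply Theorem \ref{thm:complete} and Proposition \ref{prop:sup}.

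For the second statement, take
\[
h(x)=1+\sum_{k\ge1}\frac{m_k}{|x-2^k\epsilon_1|}.
\]
The corresponding measure is admissible and its atoms have mass at least 1. So the soliton is complete with bounded curvature, by the same two results. The isolated ends of $M$ are exactly those at the poles. By \eqref{eq:polelimit}, the scalar curvature tends to $-3/m_k^2$ along the $k$th of these. Therefore the isometry class of the metric determines the set $\{m_k\}$, and hence the sequence.
\end{proof}

\end{document}
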